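\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\def\e{\varepsilon}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\F{\mathcal F}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the Berkes--Borda discrepancy bounds for random subsequences of $\{n\alpha\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_k$ be a random walk and $\alpha$ an irrational of finite Diophantine type. Berkes and Borda obtained nearly optimal almost sure bounds for the discrepancy of $\{S_k\alpha\}$ under either of two conditions on the characteristic function of the steps. Each condition required its own combinatorial analysis of high moments. We prove both parts of their theorem, including the critical cases and all logarithmic factors, by one short argument that uses a martingale and Dirichlet's approximation theorem. The argument needs a weaker hypothesis, which holds for every integer-valued step distribution with finite nonzero mean. It therefore also determines the exponent of the discrepancy in a case they left open.
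\end{abstract}

\section{Introduction}

The \textit{discrepancy} of the first $N$ terms of a real sequence $(x_k)$ is
\[ D_N(x_k)=\sup_{0\le a<b\le 1}\left|\frac{\#\{1\le k\le N : a\le \{x_k\}<b\}}{N}-(b-a)\right|, \]
where $\{x\}$ is the fractional part of $x$. The sequence is \textit{uniformly distributed mod} 1 exactly when $D_N(x_k)\to0$. For $x_k=k\alpha$, the speed of this convergence is governed by the distances $\|q\alpha\|$ from the multiples of $\alpha$ to the nearest integer (see \cite{KN}). We consider irrationals for which
\begin{equation}\label{dioph}
\|q\alpha\|\ge Cq^{-\gamma}\qquad (q=1,2,\dots)
\end{equation}
with constants $C>0$ and $\gamma\ge1$. If also $\liminf_{q\to\infty}q^\gamma\|q\alpha\|<\infty$, then $\alpha$ is said to have \textit{strong type} $\gamma$.

The classical results on subsequences $\{n_k\alpha\}$, such as those of Philipp \cite{PH} and Baker \cite{BA}, concern almost every $\alpha$. An individual $\alpha$ can be treated if the indices are random. Throughout the paper, $X_1,X_2,\dots$ are independent, identically distributed (i.i.d.) real random variables, $\varphi(x)=\E e^{ixX_1}$, and $S_k=X_1+\dots+X_k$. For integer-valued steps with finite nonzero mean, and $\gamma>1$ in \eqref{dioph}, Weber \cite{W} showed that for every $\e>0$,
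\begin{equation}\label{weber}
D_N(\{S_k\alpha\})=O\left(N^{-1/(\gamma+1)}\log^{2+\e}N\right)
\end{equation}
almost surely (a.s.); see also Berkes and Weber \cite{BW}. Berkes and Borda \cite{BB1} then found the order of the discrepancy, up to logarithmic factors, for several classes of distributions, and showed that it changes at a critical value of $\gamma$. Later work gave the exact order for sufficiently heavy tails \cite{BB2}, limit theorems for a fixed test function \cite{BB3}, and rates in the Wasserstein metric \cite{WZ}.

The upper bounds of \cite{BB1} come from its main result, Theorem 2.3, whose original proof is the only one we know of. That proof expands the $2p$th moment of an exponential sum over the ordered partitions of $\{1,\dots,2p\}$. The resulting sums are estimated by a counting argument in one part of the theorem, and by an inductive lemma on multiple geometric sums in the other. The Erd\H{o}s--Stechkin inequality and a continued fraction analysis of a Diophantine sum complete the argument.

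The purpose of this paper is to prove the theorem without any of these steps. The whole proof consists of Propositions \ref{mgf} and \ref{diophsum} and their combination in Section \ref{upper}. Beyond elementary probability, it uses three textbook results: the Erd\H{o}s--Tur\'an inequality, Doob's $L^2$ inequality and Dirichlet's approximation theorem.

\section{Results}

\subsection{The case $\E|X_1|<\infty$, $\E X_1\ne0$}

We begin with a consequence of the main theorem. In \cite{BB1} the following estimates were obtained for special distributions, for instance when $X_1$ is uniform on $\{1,2\}$.

\begin{prop}\label{drift}
Suppose that $X_1$ is integer-valued, $\E|X_1|<\infty$ and $\E X_1\neq0$. Let $\alpha$ satisfy \eqref{dioph}, and write $D_N=D_N(\{S_k\alpha\})$.
\begin{enumerate}
\item[(i)] If $1\le\gamma\le2$, then $D_N=O\Big(\sqrt{\frac{\log\log N}{N}}\,\log N\Big)$ a.s.
\item[(ii)] If $\gamma>2$, then $D_N=O\Big(\big(\frac{\log\log N}{N}\big)^{1/\gamma}\Big)$ a.s.
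\end{enumerate}
\end{prop}

If in addition $X_1$ is nondegenerate and $\alpha$ has strong type $\gamma$, then $D_N=\Omega(N^{-\min\{1/2,1/\gamma\}})$ a.s.\ by \cite[Proposition 1.1 and Lemma 6.1]{BB1}. The gap between this bound and \eqref{weber} was left open in \cite[Section 2.3]{BB1}. Proposition \ref{drift} shows that the lower bound has the correct exponent.

\subsection{Main theorem}

\begin{thm}\label{main}
Let $X_1,X_2,\dots$ be i.i.d.\ real random variables with characteristic function $\varphi$ and partial sums $S_k$, and let $\alpha$ satisfy \eqref{dioph}. Assume that
\begin{equation}\label{cond}
|1-\varphi(2\pi x)|\ge c\|dx\|^\beta\qquad(x\in\R)
\end{equation}
for some $0<\beta\le2$, $c>0$ and some positive integer $d$. Put $s=1$ if $\beta<2$, and $s=2$ if $\beta=2$. Then, almost surely,
\begin{equation}\label{bounds}
D_N(\{S_k\alpha\})=
\begin{cases}
O\left(\sqrt{\frac{\log\log N}{N}}\,\log^sN\right)&\text{if }1\le\gamma\le2/\beta,\\[2mm]
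O\left(\left(\frac{\log\log N}{N}\right)^{1/(\beta\gamma)}\right)&\text{if }\gamma>2/\beta.
\end{cases}
\end{equation}
\end{thm}

This contains both parts of \cite[Theorem 2.3]{BB1}. Part (i) of that theorem is \eqref{bounds} under the hypothesis
\begin{equation}\label{first}
1-|\varphi(2\pi x)|\ge c\|dx\|^\beta\qquad(x\in\R),
\end{equation}
which implies \eqref{cond} because $|1-\varphi|\ge1-|\varphi|$. Part (ii) is \eqref{bounds} with $\beta=1$ under the hypothesis
\begin{equation}\label{second}
|\varphi(2\pi x)-\varphi(2\pi y)|\ge c\|d(x-y)\|\qquad(x,y\in\R),
\end{equation}
whose special case $y=0$ is \eqref{cond} with $\beta=1$.

As in \cite{W,BW,BB1}, we start from the Erd\H{o}s--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{KN}: for every real sequence $(x_k)$ and all positive integers $n$ and $H$,
\begin{equation}\label{ET}
nD_n(x_k)\ll\frac nH+\sum_{h=1}^H\frac1h\left|\sum_{k=1}^ne^{2\pi ihx_k}\right|
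\end{equation}
with an absolute implied constant. (Here $A\ll B$ means $A=O(B)$.) We also keep the dyadic blocks and the choice of $H$ from \cite{BB1}.

The main change is in the treatment of the exponential sums. Let $\lambda=\varphi(2\pi x)$. Multiplying $\sum_ke^{2\pi iS_kx}$ by $1-\lambda$, as one would a geometric series, leaves a martingale and two boundary terms. The increments of the martingale have variance $1-|\lambda|^2\le2|1-\lambda|$. Hence the sum is controlled by the single number $|1-\lambda|$. The moment expansion in \cite{BB1} involves all the values $\varphi(2\pi jx)$ with $|j|\le p$, and \eqref{first} or \eqref{second} is used there to control them together.

The techniques we use are classical. The martingale decomposition is an instance of that of Gordin and Lif\v{s}ic \cite{GL}, which Glynn and Ormoneit \cite{GO} used to prove exponential inequalities for Markov chains. The martingale is estimated by Bernstein's method, as in Freedman \cite{F}. Related Bernstein-type inequalities for nonreversible chains are given in \cite{HL,Z}. Cen, Hong and Wu \cite[Section 3.1]{CHW}, working on a different problem, applied bounded martingale differences to the same exponential sum for steps uniform on an interval of integers. The Diophantine estimate in Section \ref{diophsection} is due to Berkes and Borda \cite[Corollary 4.3]{BB1}. Our proof of it, like theirs, compares an irrational with a nearby fraction, as is customary for Weyl sums \cite[Section 2.1]{V}. Taking the fraction from Dirichlet's theorem shortens the argument.

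\section{The exponential moments of an exponential sum}

\subsection{A maximal inequality}

The following estimate holds for every distribution of $X_1$.

\begin{prop}\label{mgf}
Let $N\ge1$ be an integer, let $x\in\R$ be such that $\rho=|1-\varphi(2\pi x)|>0$, and put
\[ Y=\sqrt{\frac\rho N}\,\max_{1\le n\le N}\left|\sum_{k=1}^ne^{2\pi iS_kx}\right|. \]
Then $\E e^{tY}\le27e^{8t^2}$ for every $t>0$.
\end{prop}

\begin{proof}
Write $\lambda=\varphi(2\pi x)$, $Z_k=e^{2\pi iS_kx}$, $T_n=Z_1+\dots+Z_n$ and $u=t/\sqrt{\rho N}$, so that
\[ tY=u\rho\max_{n\le N}|T_n|,\qquad t^2=u^2\rho N. \]
If $u>1/4$, then the trivial bound $|T_n|\le N$ gives $tY\le u\rho N\le4t^2$, which is enough. We may therefore assume that $u\le1/4$.

Let $\F_k=\sigma(X_1,\dots,X_k)$ and
\[ \Delta_k=Z_{k+1}-\lambda Z_k=Z_k\left(e^{2\pi iX_{k+1}x}-\lambda\right). \]
Since $|Z_k|=1$ and $X_{k+1}$ is independent of $\F_k$, we have
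\begin{equation}\label{increments}
|\Delta_k|\le2,\qquad\E(\Delta_k\mid\F_k)=0,\qquad\E(|\Delta_k|^2\mid\F_k)=1-|\lambda|^2\le2\rho.
\end{equation}
Thus
\begin{equation}\label{martingale}
M_n:=\sum_{k=1}^n\Delta_k=(1-\lambda)T_n+Z_{n+1}-Z_1
\end{equation}
is a martingale with respect to $(\F_{n+1})$.

Fix $\omega\in\{\pm1,\pm i\}$. We apply the inequality $e^y\le1+y+y^2$, valid for $|y|\le1$, to $y=2u\re(\omega\Delta_k)$. By \eqref{increments},
\[ \E\left(e^{2u\re(\omega\Delta_k)}\mid\F_k\right)\le1+8u^2\rho\le e^{8t^2/N}. \]
Conditioning successively on $\F_N,\dots,\F_1$ gives $\E e^{2u\re(\omega M_N)}\le e^{8t^2}$. Doob's inequality \cite[Section 14.11]{WI} states that $\E\max_{n\le N}V_n^2\le4\E V_N^2$ for every nonnegative submartingale $(V_n)$. By convexity it applies to $V_n=e^{u\re(\omega M_n)}$, and so
\[ \E\max_{n\le N}e^{2u\re(\omega M_n)}\le4e^{8t^2}. \]

Finally, \eqref{martingale} shows that $\rho|T_n|\le2+|M_n|\le2+2\max_\omega\re(\omega M_n)$. Therefore
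\[ \E e^{tY}\le e^{2u}\sum_\omega\E\max_{n\le N}e^{2u\re(\omega M_n)}\le16\sqrt e\,e^{8t^2}\le27e^{8t^2}. \qedhere \]
\end{proof}

\subsection{Examples}

This subsection is not needed for Theorem \ref{main}. The following fact appears in \cite[Lemma 1]{BB3}; we include a direct proof.

\begin{prop}\label{example}
If $X_1$ is integer-valued, $\E|X_1|<\infty$ and $\E X_1\ne0$, then \eqref{cond} holds with $\beta=1$ and suitable $c$ and $d$.
\end{prop}

\begin{proof}
Let $d$ be the greatest common divisor of the support of $X_1$. The function $g(y)=\varphi(2\pi y/d)$ is continuous, has period 1, and equals 1 only at the integers. As $y\to0$, the ratio $|1-g(y)|/|y|$ tends to $2\pi|\E X_1|/d>0$. Its infimum $c$ over $0<|y|\le1/2$ is therefore positive. By periodicity, $|1-g(y)|\ge c\|y\|$ for all $y$, and we put $y=dx$.
\end{proof}

For example, let $X_1$ be uniform on $\{1,3\}$, so that $\varphi(x)=e^{2ix}\cos x$. Then \eqref{cond} holds with $\beta=1$, while \eqref{first} forces $\beta=2$. Condition \eqref{second} fails for all $c$ and $d$: for $x=-y=1/4+v$ and small $v$, its left side is $O(v^2)$ and its right side is at least $c|v|$.

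\section{A Diophantine sum}\label{diophsection}

\begin{prop}\label{diophsum}
Let $\alpha$ satisfy \eqref{dioph}, and let $0<b\le1$. Put $s=1$ if $b<1$, and $s=2$ if $b=1$. Then for every integer $H\ge2$,
\[ \sum_{h=1}^H\frac1{h\|h\alpha\|^b}\ll\log^sH+H^{b\gamma-1}, \]
with an implied constant depending only on $b$, $\gamma$ and $C$.
\end{prop}

\begin{proof}
We first show that for every integer $K\ge2$,
\begin{equation}\label{unweighted}
\sum_{h=1}^K\frac1{\|h\alpha\|^b}\ll K\log^{s-1}K+K^{b\gamma}.
\end{equation}
By Dirichlet's theorem, there are coprime integers $p,q$ with $1\le q\le2K$ and $|q\alpha-p|\le1/(2K)$. Let $1\le h\le K$.

If $q\nmid h$, then $\|hp/q\|\ge1/q$ and $|h\alpha-hp/q|\le1/(2q)$, so $\|h\alpha\|\ge\frac12\|hp/q\|$. The numbers $hp$ fall in each residue class mod $q$ at most $K/q+1\le3K/q$ times. Hence these $h$ contribute
\[ \ll\frac Kq\sum_{j=1}^{q-1}\frac1{\|j/q\|^b}\ll\frac Kq\sum_{j=1}^{q}\left(\frac qj\right)^b\ll K\log^{s-1}K. \]

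If $h=mq$, then $m|q\alpha-p|\le1/2$, so $\|h\alpha\|=m|q\alpha-p|\ge Cq^{-\gamma}$. There are at most $K/q$ such $h$. Since $1\le q\le2K$, they contribute $\ll Kq^{b\gamma-1}\ll K+K^{b\gamma}$. This proves \eqref{unweighted}.

Now let $J=\lceil\log_2H\rceil$. Using \eqref{unweighted} with $K=2^j$ on each range $2^{j-1}\le h\le2^j$, we get
\[ \sum_{h=1}^H\frac1{h\|h\alpha\|^b}\ll\sum_{j=1}^Jj^{s-1}+\sum_{j=1}^J2^{j(b\gamma-1)}. \]
The first sum on the right is at most $J^s$. The second is at most $J$ if $b\gamma\le1$, and is $O(H^{b\gamma-1})$ if $b\gamma>1$.
\end{proof}

\section{Proof of the upper bounds}\label{upper}

In this section, constants implied by $\ll$ depend only on $C$, $\gamma$, $c$, $d$ and $\beta$.

\begin{proof}[Proof of Theorem \ref{main}]
For an integer $\ell\ge2$, put
\[ N=2^\ell,\qquad t=\sqrt{\log\log N},\qquad\delta=\frac{\log\log N}N,\qquad H=\left\lceil\delta^{-1/(\beta\gamma)}\right\rceil\ge2. \]
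By \eqref{cond}, we have $\rho_h:=|1-\varphi(2\pi h\alpha)|\ge c\|hd\alpha\|^\beta>0$ for all $h\ge1$. Let $Y_h$ be the variable $Y$ of Proposition \ref{mgf} for $x=h\alpha$, and set
\[ w_h=\frac1{h\sqrt{\rho_h}},\qquad W=\sum_{h=1}^Hw_h,\qquad A_\ell=\frac1W\sum_{h=1}^Hw_hY_h. \]
In this notation, \eqref{ET} gives
\begin{equation}\label{block}
D_n(\{S_k\alpha\})\ll\frac1H+\frac{WA_\ell}{\sqrt N}\qquad(N/2<n\le N).
\end{equation}
The number $d\alpha$ satisfies \eqref{dioph} with $Cd^{-\gamma}$ in place of $C$. Proposition \ref{diophsum}, applied to $d\alpha$ with $b=\beta/2$, therefore yields
\begin{equation}\label{weights}
W\ll\log^sH+H^{\beta\gamma/2-1}\ll\log^sN+\delta^{1/(\beta\gamma)-1/2}.
\end{equation}

Since $A_\ell$ is a convex combination of the $Y_h$, the convexity of the exponential function and Proposition \ref{mgf} give $\E e^{tA_\ell}\le27e^{8t^2}$. By Markov's inequality,
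\[ \P(A_\ell\ge10t)\le27e^{-2t^2}=\frac{27}{(\ell\log2)^2}. \]
These probabilities are summable, so by the Borel--Cantelli lemma, almost surely $A_\ell<10t=10\sqrt{\delta N}$ for all large $\ell$. For such $\ell$ and $N/2<n\le N$, we obtain from \eqref{block} and \eqref{weights} that
\[ \begin{split}
D_n(\{S_k\alpha\})&\ll\delta^{1/(\beta\gamma)}+\sqrt\delta\,\log^sN\\
&\ll\left(\frac{\log\log n}n\right)^{1/(\beta\gamma)}+\sqrt{\frac{\log\log n}n}\,\log^sn.
\end{split} \]
As $n\to\infty$, the second term dominates if $\gamma\le2/\beta$, and the first dominates if $\gamma>2/\beta$. This proves \eqref{bounds}.
\end{proof}

By Proposition \ref{example}, Theorem \ref{main} applies with $\beta=1$ to every integer-valued $X_1$ with finite nonzero mean. This proves Proposition \ref{drift}.

\end{document}
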